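\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Wh}{W_{\rm hom}}
\newcommand{\Fh}{F_{\rm hom}}

\begin{document}

\title[A short proof of convex stochastic homogenization]{A short proof of stochastic homogenization for convex integral functionals without upper growth conditions}
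\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruf and Sch\"affner proved that stationary, ergodic, convex integral functionals of vector-valued maps homogenize if the integrand and its Fenchel conjugate have finite expectation and the integrand is either mildly monotone or $p$-coercive with $p>d-1$. We give a short, self-contained proof of this theorem in full generality, with and without Dirichlet conditions and forces. The lower bound follows from the Fenchel--Young inequality with bounded, divergence-free stationary fields. The upper bound follows by adding localized correctors to a Lipschitz map. We use no approximation of the integrand, no subadditive ergodic theorem and no blow-up. We also recover their results on the Euler--Lagrange equations, without Orlicz spaces and without assuming that the integrand is almost even.
\end{abstract}

\maketitle

\section{Introduction}

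Let $D\subset\R^d$, $d\geq2$, be a bounded open set with Lipschitz boundary. This note is concerned with the limit as $\e\to0$ of the random functionals
\begin{equation}\label{eq:F}
F_\e(u)=\int_D W(\tau_{x/\e}\w,\nabla u(x))\dx,\qquad u\in W^{1,1}(D)^m,
\end{equation}
where $\tau$ is an ergodic action of $\R^d$ on a probability space and $W(\w,\cdot)\geq0$ is convex.

For integrands of standard $p$-growth, almost sure $\Gamma$-convergence to a deterministic integral functional is due to Dal Maso and Modica \cite{DMM}. For vector-valued maps without a polynomial upper bound, it was proved by M\"uller \cite{Mu} in the periodic case and by Duerinckx and Gloria \cite{DG} in the random case, both under $p$-coercivity with $p>d$. Ruf and Sch\"affner \cite{RS} obtained it when $W(\cdot,\xi)$ and $W^*(\cdot,\xi)$ are integrable for each $\xi$ and one of the following holds:
\begin{itemize}
\item[(a)] replacing rows of $\xi$ by zero increases $W(\w,\xi)$ at most by a constant factor and an integrable term;
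\item[(b)] $W(\w,\xi)\geq|\xi|^p$ for some $p>d-1$.
\end{itemize}
We know of no other proof in this generality. The recent work \cite{APS} allows nonconvex integrands, but assumes radial growth conditions with a polynomial upper bound.

The lower bound in \cite{RS} takes several stages. The integrand is approximated from below by integrands of polynomial growth. These are homogenized by the subadditive ergodic theorem and blow-up. The resulting multi-cell formula is identified with a cell formula on the probability space by means of a measurable selection of minimizers, and then the approximation is removed. The upper bound proceeds through affine and piecewise affine maps.

We prove the same theorem using only the cell formula on the probability space. There are three ingredients.
\begin{enumerate}[label=(\roman*)]
\item \emph{Bounded dual fields.} The cell problem is posed in $L^1$, so its dual is posed in $L^\infty$. A bounded divergence-free field can be integrated by parts against any $W^{1,1}$-map, and the lower bound then takes a few lines. Lower bounds by duality are classical in homogenization, in particular in the work of Zhikov; see \cite{Zh} and \cite[Chapters 14 and 15]{JKO}. Our observation is that the integrability of $W^*$ is all that this method needs here.
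\item \emph{One dominating function.} We add finitely many correctors with disjoint supports to a Lipschitz map. The energy density is almost optimal outside a small set. On that set it is bounded by a stationary integrable function that does not depend on the cut-offs. As in \cite{RS}, which builds on \cite{Mu,DG}, we use componentwise truncation in case (a), the equi-integrability of the corrector energy, and convexity with a factor $t<1$.
\item \emph{A change of variables.} In case (b) we compose smooth cut-offs with a map close to the identity that collapses the hyperplanes on which the corrector is large. Exploiting the Sobolev embedding on good $(d-1)$-dimensional slices is an idea from \cite{BC16,BS} and \cite[Lemma 4.10]{RS}. In the present form it takes only Chebyshev's inequality, and it preserves partitions of unity.
\end{enumerate}
Apart from the additive ergodic theorem, we use only textbook facts from functional analysis, convexity and Sobolev spaces. No result of \cite{RS} is assumed.

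Ruf and Sch\"affner also derive the Euler--Lagrange equations and the differentiability of the homogenized integrand. For this they use subdifferential calculus in Orlicz spaces and assume that $W(\w,\xi)$ and $W(\w,-\xi)$ are comparable. We obtain these statements from one-sided variations, without that assumption. For earlier results on Euler--Lagrange equations without upper growth conditions, see \cite{DeMa,KK}.

Section~\ref{s.prelim} contains the setting, Section~\ref{s.results} the statements and Section~\ref{s.proofs} the proofs. The appendix proves the deterministic approximation lemma that reduces the upper bound to Lipschitz maps.

\section{Preliminaries and notation}\label{s.prelim}

\subsection{General notation}
We fix a cube $Q=(-L,L)^d\supset\overline D$. As in \cite{RS}, matrices carry the operator norm $|\cdot|$ and the Euclidean scalar product $\langle\cdot,\cdot\rangle$. We write $a\otimes b=ab^T$. Let $\Pi$ be the set of diagonal $m\times m$ matrices with entries in $\{0,1\}$, so that $P\xi$ with $P\in\Pi$ is $\xi$ with some rows replaced by zero. Let $T_s:\R^m\to[-s,s]^m$ be the componentwise truncation. For a Sobolev map $w$ we have almost everywhere
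\begin{equation}\label{eq:trunc}
\nabla(T_sw)(x)=P(x)\nabla w(x),\qquad P(x)\in\Pi,\qquad P(x)={\rm Id}\ \text{ if }|w(x)|<s.
\end{equation}
Limits $\e\to0$ are taken along an arbitrary sequence.

\subsection{Stationarity and ergodicity}
Let $(\Omega,\mathcal F,\mathbb P)$ be a complete probability space with a jointly measurable, measure-preserving and ergodic group action $\{\tau_x\}_{x\in\R^d}$. For a function $a$ on $\Omega$ we set
\[
a^\e(x)=a(\tau_{x/\e}\w),
\]
leaving $\w$ implicit. By Fubini's theorem, an almost sure property holds, for a.e.\ $\w$, at $\tau_x\w$ for a.e.\ $x$. Likewise, if $a\in L^1(\Omega)$, then almost surely $a^\e\in L^1_{\rm loc}(\R^d)$ for all $\e>0$. We use the additive ergodic theorem in the following form; see \cite[Section 7.1]{JKO} and \cite[Lemma 4.1]{RR}.

\begin{lemma}\label{l.ergodic}
If $a\in L^1(\Omega)$, then almost surely $a^\e\rightharpoonup\E[a]$ in $L^1(Q)$ as $\e\to0$. In particular, the sequence $a^\e$ is equi-integrable on $Q$.
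\end{lemma}

\subsection{Framework and assumptions}
Let $W^*(\w,\eta)=\sup_\xi\{\langle\eta,\xi\rangle-W(\w,\xi)\}$. The following is Assumption 1 of \cite{RS}.

\begin{assumption}\label{a.1}
The function $W:\Omega\times\R^{m\times d}\to[0,+\infty)$ has these properties:
\begin{itemize}
\item[(A1)] $W$ is jointly measurable.
\item[(A2)] $W(\w,\cdot)$ is convex for a.e.\ $\w$.
\item[(A3)] $M_r:=\sup_{|\xi|\leq r}W(\cdot,\xi)$ and $N_r:=\sup_{|\eta|\leq r}W^*(\cdot,\eta)$ belong to $L^1(\Omega)$ for all $r>0$.
\end{itemize}
In addition, at least one of the following holds almost surely:
\begin{itemize}
\item[(A4)] $W(\w,P\xi)\leq CW(\w,\xi)+\Lambda(\w)$ for all $\xi$ and all $P\in\Pi$, with a constant $C\geq1$ and $0\leq\Lambda\in L^1(\Omega)$.
\item[(A5)] $W(\w,\xi)\geq|\xi|^p$ for all $\xi$, with a constant $p>d-1$.
\end{itemize}
\end{assumption}

We write $W^\e(x,\xi)=W(\tau_{x/\e}\w,\xi)$ and extend the functional \eqref{eq:F} by $+\infty$ to $L^1(D)^m$. Two elementary estimates replace growth conditions. The Fenchel--Young inequality gives
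\begin{equation}\label{eq:below}
r|\xi|\leq W(\w,\xi)+N_r(\w)\qquad\text{for all }r>0.
\end{equation}
Convexity, applied to $s\xi+(1-s)\frac{\zeta}{1-s}$, gives
\begin{equation}\label{eq:above}
W(\w,s\xi+\zeta)\leq W(\w,\xi)+(1-s)M_r(\w)\qquad\text{if }0\leq s<1,\ |\zeta|\leq(1-s)r.
\end{equation}

Let $\V$ be the space of all $h\in L^1(\Omega)^{m\times d}$ with $\E[h]=0$ such that $x\mapsto h(\tau_x\w)$ is almost surely the gradient of a map in $W^{1,1}_{\rm loc}(\R^d)^m$. This space is closed. Indeed, by Fubini's theorem a convergent sequence has a subsequence whose realizations converge almost surely in $L^1_{\rm loc}$, and limits of gradients are gradients by Poincar\'e's inequality. For $X\in L^1(\Omega)^{m\times d}$ and $\xi\in\R^{m\times d}$ we define
\begin{equation}\label{eq:cell}
G(X)=\E[W(\cdot,X)],\qquad H(X)=\inf_{h\in\V}G(X+h),\qquad \Wh(\xi)=H(\xi).
\end{equation}
Finally, $\Fh(u)=\int_D\Wh(\nabla u)\dx$ for $u\in W^{1,1}(D)^m$, and $\Fh=+\infty$ elsewhere on $L^1(D)^m$.

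\section{Main results}\label{s.results}

The first theorem is the main result of Ruf and Sch\"affner \cite[Theorem 3.1]{RS}.

\begin{theorem}\label{t.main}
Under Assumption~\ref{a.1}, almost surely $F_\e$ $\Gamma$-converges to $\Fh$ in $L^1(D)^m$ as $\e\to0$. The integrand $\Wh$ is nonnegative, finite, convex and superlinear at infinity. Moreover:
\begin{itemize}
\item under {\rm(A4)} there is $C_0<+\infty$ such that $\Wh(P\xi)\leq C_0(\Wh(\xi)+1)$ for all $\xi$ and all $P\in\Pi$;
\item under {\rm(A5)} we have $\Wh(\xi)\geq|\xi|^p$ for all $\xi$.
\end{itemize}
\end{theorem}

Next we add boundary values and forces, as in \cite[Theorem 3.3]{RS}. Let $g\in W^{1,\infty}(\R^d)^m$ and $f_\e\rightharpoonup f_0$ in $L^q(D)^m$, where
\begin{equation}\label{eq:q}
\text{either}\quad q=d,\qquad\text{or}\quad\text{(A5) holds, } q\geq1\text{ and }\tfrac1q<1-\tfrac1p+\tfrac1d.
\end{equation}
We put $W^0(x,\xi)=\Wh(\xi)$ and $F_0=\Fh$, and define for $\e\geq0$
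\[
J_\e(u)=\begin{cases}F_\e(u)-\int_Df_\e\cdot u\dx&\text{if }u\in g+W^{1,1}_0(D)^m\text{ and }F_\e(u)<+\infty,\\ +\infty&\text{elsewhere on }L^1(D)^m.\end{cases}
\]

\begin{theorem}\label{t.dirichlet}
Under Assumption~\ref{a.1}, almost surely $J_\e$ $\Gamma$-converges to $J_0$ in $L^1(D)^m$. Every sequence with $\limsup_{\e\to0}J_\e(u_\e)<+\infty$ is relatively compact weakly in $W^{1,1}(D)^m$ and strongly in $L^{d/(d-1)}(D)^m$. Under {\rm(A5)} it is also relatively compact weakly in $W^{1,p}(D)^m$.
\end{theorem}

For differentiable integrands we write
\[
\mathcal E_\e(u,\phi)=\int_D\langle\partial_\xi W^\e(x,\nabla u),\nabla\phi\rangle-f_\e\cdot\phi\dx.
\]

\begin{theorem}\label{t.EL}
Let Assumption~\ref{a.1} hold and let $W(\w,\cdot)$ be differentiable for a.e.\ $\w$. Then $\Wh$ is continuously differentiable, and almost surely the following holds for all $\e\geq0$.
\begin{enumerate}[label={\rm(\roman*)}]
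\item $J_\e$ has a minimizer. A map $u\in g+W_0^{1,1}(D)^m$ with $f_\e\cdot u\in L^1(D)$ (which is automatic if $q=d$) is a minimizer if and only if
\begin{equation}\label{eq:VI}
\mathcal E_\e(u,\phi)\geq0\quad\text{for all }\phi\in W_0^{1,1}(D)^m\text{ with }F_\e(u+\phi)<+\infty.
\end{equation}
In this case $\mathcal E_\e(u,\phi)=0$ for all $\phi\in W_0^{1,\infty}(D)^m$.
\item If $u$ is a minimizer and $F_\e(su)<+\infty$ for some $s>1$, then $\mathcal E_\e(u,\phi)=0$ for all $\phi\in W_0^{1,1}(D)^m$ such that $F_\e(\delta\phi)+F_\e(-\delta\phi)<+\infty$ for some $\delta>0$.
\item If $W(\w,\cdot)$ is strictly convex for a.e.\ $\w$, then the minimizer $u_\e$ is unique. As $\e\to0$, it converges to $u_0$ weakly in $W^{1,1}(D)^m$ and strongly in $L^{d/(d-1)}(D)^m$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{t.EL} contains \cite[Theorem 3.5]{RS}. The Sobolev--Orlicz spaces used there are defined by an even integrand comparable to $W^\e$, so they consist of the test functions in (ii).
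\end{remark}

\section{Proofs}\label{s.proofs}

We apply Lemma~\ref{l.ergodic} only to the countably many random variables
\[
M_r,\quad N_r,\quad\Lambda,\quad h_\xi,\quad W(\cdot,\xi+h_\xi),\quad\sigma_k,\quad W^*(\cdot,\sigma_k)\qquad(r,k\in\N,\ \xi\in\Q^{m\times d}),
\]
where $h_\xi$ and $\sigma_k$ are chosen in Lemmas~\ref{l.cell} and~\ref{l.dual}. In all statements on $\R^d$ we fix an $\w$ for which the almost sure properties of the realizations of $W$ and of these variables hold. The exceptional null set is therefore independent of the sequence $\e\to0$ and of $u$, $g$ and $f_\e$.

\subsection{Preliminary results: compactness and correctors}

\begin{lemma}\label{l.compact}
The sublevel sets of $G$ are weakly compact in $L^1(\Omega)^{m\times d}$. If $u_\e$ is bounded in $L^1(D)^m$ and $\limsup_{\e\to0}F_\e(u_\e)<+\infty$, then a subsequence converges weakly in $W^{1,1}(D)^m$ and strongly in $L^1(D)^m$.
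\end{lemma}

\begin{proof}
By \eqref{eq:below}, for $r\in\N$ and measurable $A\subset\Omega$, $B\subset D$,
\[
\E[1_A|X|]\leq\frac1r\big(G(X)+\E[1_AN_r]\big),\qquad\int_B|\nabla u_\e|\dx\leq\frac1r\Big(F_\e(u_\e)+\int_BN_r^\e\dx\Big).
\]
Choosing first $r$ large and then the sets small, and using Lemma~\ref{l.ergodic}, we see that both families are equi-integrable. They are also bounded in $L^1$. The sublevel sets of $G$ are convex, and closed by Fatou's lemma. The Dunford--Pettis and Rellich theorems give the claims.
\end{proof}

\begin{lemma}\label{l.cell}
The functional $H$ is convex and lower semicontinuous on $L^1(\Omega)^{m\times d}$. For each $\xi$ there is $h_\xi\in\V$ with $\Wh(\xi)=G(\xi+h_\xi)$. The integrand $\Wh$ has the properties listed in Theorem~\ref{t.main}.
\end{lemma}

\begin{proof}
$H$ is convex because $G$ is convex and $\V$ is linear. Since $\V$ is weakly closed, the infimum in \eqref{eq:cell} is attained by Lemma~\ref{l.compact}. Hence $\{H\leq\gamma\}=\{G\leq\gamma\}+\V$. This set is closed, being the sum of a weakly compact and a weakly closed set.

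Clearly $0\leq\Wh(\xi)\leq G(\xi)<+\infty$. Since $|\xi|\leq\E[|\xi+h_\xi|]$, estimate \eqref{eq:below} gives
\begin{equation}\label{eq:belowhom}
r|\xi|\leq\Wh(\xi)+\E[N_r]\qquad\text{for all }r>0,
\end{equation}
so $\Wh$ is superlinear. Under (A4) we use $Ph_\xi\in\V$ to get $\Wh(P\xi)\leq G(P(\xi+h_\xi))\leq C\Wh(\xi)+\E[\Lambda]$. Under (A5), Jensen's inequality gives $|\xi|^p\leq\E[|\xi+h_\xi|^p]\leq\Wh(\xi)$.
\end{proof}

\subsection{Proof of the \texorpdfstring{$\Gamma$}{Gamma}-liminf inequality by duality}
This subsection uses only (A1)--(A3). Let
\[
\V^\perp=\{\sigma\in L^\infty(\Omega)^{m\times d}:\ \E[\langle\sigma,h\rangle]=0\text{ for all }h\in\V\}.
\]
For $\sigma\in\V^\perp$ and $r>\|\sigma\|_\infty$ we have $-M_1\leq W^*(\cdot,\sigma)\leq N_r$. Thus $W^*(\cdot,\sigma)$ is integrable, and we can define the affine function
\[
\ell_\sigma(\xi)=\langle\E[\sigma],\xi\rangle-\E[W^*(\cdot,\sigma)].
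\]

\begin{lemma}\label{l.dual}
There are $\sigma_k\in\V^\perp$, $k\in\N$, such that $\Wh=\sup_k\ell_{\sigma_k}$. Moreover, each $\sigma\in\V^\perp$ almost surely satisfies
\begin{equation}\label{eq:divfree}
\int_{\R^d}\langle\sigma^\e,\nabla\psi\rangle\dx=0\qquad\text{for all }\psi\in W^{1,1}(\R^d)^m\text{ and }\e>0.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1.} The dual formula. For $\sigma\in\V^\perp$ the Fenchel--Young inequality gives
\[
\ell_\sigma(\xi)=\E[\langle\sigma,\xi+h_\xi\rangle-W^*(\cdot,\sigma)]\leq\Wh(\xi).
\]
Conversely, fix $\xi$ and $\gamma<\Wh(\xi)$. By Lemma~\ref{l.cell} and the Hahn--Banach theorem, $H$ is the supremum of its continuous affine minorants. So there are $\sigma\in L^\infty(\Omega)^{m\times d}$ and $\beta\in\R$ with
\[
\langle\E[\sigma],\xi\rangle-\beta>\gamma,\qquad\E[\langle\sigma,X\rangle]-\beta\leq H(X)\leq G(X)\quad\text{for all }X\in L^1(\Omega)^{m\times d}.
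\]
On $\V$ the functional $H$ equals the finite constant $H(0)$. A linear functional that is bounded above on a subspace vanishes there, so $\sigma\in\V^\perp$. Enumerate $\Q^{m\times d}=\{\zeta_1,\zeta_2,\dots\}$, and let $X_n(\w)$ be the first maximizer of $\zeta\mapsto\langle\sigma(\w),\zeta\rangle-W(\w,\zeta)$ among $\zeta_1,\dots,\zeta_n$. Since $W(\w,\cdot)$ is continuous, monotone convergence yields
\[
\beta\geq\E[\langle\sigma,X_n\rangle-W(\cdot,X_n)]\longrightarrow\E[W^*(\cdot,\sigma)].
\]
Hence $\ell_\sigma(\xi)>\gamma$. Let $(\sigma_k)$ list one such field for each rational pair $(\xi,\gamma)$ with $\gamma<\Wh(\xi)$. Then $\sup_k\ell_{\sigma_k}$ and $\Wh$ are finite convex functions that agree on $\Q^{m\times d}$, hence everywhere.

\smallskip
{\bf Step 2.} Proof of \eqref{eq:divfree}. For $\psi\in C_c^\infty(\R^d)^m$ and $a\in L^\infty(\Omega)$ set $h(\w)=\int a(\tau_{-y}\w)\nabla\psi(y)\dy$. Then $\E[h]=0$, and $x\mapsto h(\tau_x\w)$ is the gradient of the convolution of $\psi$ with $x\mapsto a(\tau_x\w)$. Thus $h\in\V$, and by the invariance of $\mathbb P$,
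\[
0=\E[\langle\sigma,h\rangle]=\E\Big[a\int_{\R^d}\langle\sigma(\tau_y\,\cdot),\nabla\psi(y)\rangle\dy\Big].
\]
As $a$ is arbitrary, the inner integral vanishes almost surely. Let $\psi$ run through a countable subset of $C_c^\infty(\R^d)^m$ that is dense in $W^{1,1}(\R^d)^m$. Since $\sigma$ is bounded, \eqref{eq:divfree} follows for $\e=1$, and then for all $\e$ by scaling.
\end{proof}

\begin{proposition}\label{p.liminf}
If $u_\e\to u$ in $L^1(D)^m$, then $\liminf_{\e\to0}F_\e(u_\e)\geq\Fh(u)$.
\end{proposition}

\begin{proof}
We may assume that $F_\e(u_\e)$ is bounded, so that $u\in W^{1,1}(D)^m$ by Lemma~\ref{l.compact}. The fields $\sigma_k^\e$ are uniformly bounded for fixed $k$, hence they converge weakly$^*$ in $L^\infty(D)$ to $\E[\sigma_k]$. For $\varphi\in C_c^\infty(D)$, testing \eqref{eq:divfree} with $\varphi(u_\e-u)$ gives
\begin{align*}
\int_D\varphi\langle\sigma_k^\e,\nabla u_\e\rangle\dx&=\int_D\varphi\langle\sigma_k^\e,\nabla u\rangle\dx-\int_D\langle\sigma_k^\e,(u_\e-u)\otimes\nabla\varphi\rangle\dx\\
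&\longrightarrow\int_D\varphi\langle\E[\sigma_k],\nabla u\rangle\dx.
\end{align*}
Let $\varphi_1,\dots,\varphi_n\in C_c^\infty(D)$ be nonnegative with $\sum_k\varphi_k\leq1$. By $W\geq0$, the Fenchel--Young inequality and Lemma~\ref{l.ergodic},
\[
F_\e(u_\e)\geq\sum_{k=1}^n\int_D\varphi_k\big(\langle\sigma_k^\e,\nabla u_\e\rangle-(W^*(\cdot,\sigma_k))^\e\big)\dx\longrightarrow\sum_{k=1}^n\int_D\varphi_k\,\ell_{\sigma_k}(\nabla u)\dx.
\]
Partition $D$ into measurable sets $A_1,\dots,A_n$ such that $\ell_{\sigma_k}(\nabla u)=\max_{j\leq n}\ell_{\sigma_j}(\nabla u)$ on $A_k$. Take for $\varphi_k$ the mollification at scale $\delta$ of the indicator of $\{x\in A_k:{\rm dist}(x,\partial D)>2\delta\}$. As $\delta\to0$, dominated convergence gives
\[
\liminf_{\e\to0}F_\e(u_\e)\geq\int_D\max_{k\leq n}\ell_{\sigma_k}(\nabla u)\dx.
\]
Now let $n\to\infty$, using Lemma~\ref{l.dual} and monotone convergence.
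\end{proof}

\subsection{Construction of a recovery sequence}
Multiplying a map $w$ by a cut-off $\varphi$ produces the error $w\otimes\nabla\varphi$. To apply \eqref{eq:above} we must control this error in $L^\infty$. Under (A4) we truncate $w$. Under (A5) we modify $\varphi$ as follows.

\begin{lemma}\label{l.collapse}
Let $p>d-1$. Let $w_n\in W^{1,p}(Q)^k$ tend to $0$ in $L^1(Q)^k$, with $\nabla w_n$ bounded in $L^p$. Then there are $1$-Lipschitz maps $\Theta_n:\R^d\to\R^d$, converging uniformly to the identity, such that
\[
\|w_n\otimes\nabla(\varphi\circ\Theta_n)\|_{L^\infty(Q)}\to0\qquad\text{for every }\varphi\in C_c^\infty(\R^d).
\]
\end{lemma}

\begin{proof}
On a $(d-1)$-dimensional cube, $W^{1,p}$ embeds compactly into $L^\infty$. By Ehrling's lemma, for each $\rho>0$ there is $c_\rho$ such that on this cube
\begin{equation}\label{eq:ehrling}
\|w\|_{L^\infty}\leq\rho\|\nabla w\|_{L^p}+c_\rho\|w\|_{L^1}.
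\end{equation}
Set $s_n(y)=\sum_{j=1}^d\|w_n\|_{L^\infty(Q\cap\{x_j=y\})}$ for $|y|<L$, and $s_n(y)=0$ otherwise. We apply \eqref{eq:ehrling} on almost every slice and integrate in $y$. With $c$ independent of $n$ and $\rho$, this gives
\[
\|s_n\|_{L^1(\R)}\leq c\rho\|\nabla w_n\|_{L^p(Q)}+dc_\rho\|w_n\|_{L^1(Q)}.
\]
Since $\rho$ is arbitrary, $\delta_n:=\|s_n\|_{L^1(\R)}^{1/2}+1/n\to0$. Define
\[
\theta_n(y)=\int_0^y1_{\{s_n\leq\delta_n\}}(z)\,\mathrm dz,\qquad\Theta_n(x)=(\theta_n(x_1),\dots,\theta_n(x_d)).
\]
By Chebyshev's inequality, $|\theta_n(y)-y|\leq|\{s_n>\delta_n\}|\leq\delta_n$. For a.e.\ $x\in Q$ and each $j$ we have $|w_n(x)|\leq s_n(x_j)$, and therefore
\[
|w_n(x)|\,|\partial_j(\varphi\circ\Theta_n)(x)|\leq s_n(x_j)\,\theta_n'(x_j)\,\|\nabla\varphi\|_\infty\leq\delta_n\|\nabla\varphi\|_\infty.\qedhere
\]
\end{proof}

From now on we fix one of the conditions (A4), (A5) that is satisfied. In case (A5) we put $C=1$ and $\Lambda=0$, so that the inequality in (A4) still holds for $P={\rm Id}$.

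\begin{lemma}\label{l.local}
Let $\xi\in\Q^{m\times d}$ and $K\subset U\subset D$, with $K$ compact and $U$ open. For small $\e$ there are $v_\e\in W^{1,1}(D)^m$ with compact support in $U$ such that
\begin{gather}
\|v_\e\|_{L^1(D)}\to0,\qquad|\{x\in K:\nabla v_\e\neq h_\xi^\e\}|\to0,\label{eq:loc1}\\
\nabla v_\e=\lambda_\e P_\e h_\xi^\e+r_\e\quad\text{with }\lambda_\e(x)\in[0,1],\ P_\e(x)\in\Pi,\ |r_\e(x)|\leq1.\label{eq:loc2}
\end{gather}
In case {\rm(A5)} we have $P_\e={\rm Id}$.
\end{lemma}

\begin{proof}
Let $w_\e\in W^{1,1}(Q)^m$ have gradient $h_\xi^\e$ and mean zero. Since $h_\xi^\e\rightharpoonup0$ in $L^1(Q)$, the Poincar\'e inequality and Rellich's theorem give $w_\e\to0$ in $L^1(Q)^m$. Choose $\varphi\in C_c^\infty(U;[0,1])$ with $\varphi=1$ near $K$.

In case (A4) set $v_\e=\varphi\,T_sw_\e$, where $s>0$ is fixed with $s\sqrt m\,\|\nabla\varphi\|_\infty\leq1$. The claims follow from \eqref{eq:trunc} and $|\{|w_\e|\geq s\}|\to0$.

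In case (A5), $\nabla w_\e$ is bounded in $L^p(Q)$ because $|\xi+h_\xi^\e|^p\leq(W(\cdot,\xi+h_\xi))^\e$. Set $v_\e=(\varphi\circ\Theta_\e)w_\e$, with $\Theta_\e$ from Lemma~\ref{l.collapse}. For small $\e$, the function $\lambda_\e=\varphi\circ\Theta_\e$ has compact support in $U$, equals $1$ near $K$, and satisfies $|w_\e\otimes\nabla\lambda_\e|\leq1$.
\end{proof}

\begin{proposition}\label{p.limsup}
Let $\A=W^{1,1}(D)^m$ or $\A=g+W_0^{1,1}(D)^m$. For each $u\in\A$ there are $u_\e\in\A$ with $u_\e\to u$ in $L^1(D)^m$ and $\limsup_{\e\to0}F_\e(u_\e)\leq\Fh(u)$.
\end{proposition}

\begin{proof}
Let $F''(u)$ be the infimum of $\limsup_{\e\to0}F_\e(u_\e)$ over all sequences in $\A$ that converge to $u$ in $L^1$. By the usual diagonal argument, this infimum is attained and $F''$ is lower semicontinuous in $L^1$. By Lemma~\ref{l.approx} it therefore suffices to prove $F''(u)\leq\Fh(u)$ for Lipschitz $u\in\A$.

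Fix $t\in(0,1)$. As $\nabla u$ is bounded, there are a finite measurable partition $(A_k)$ of $D$ and matrices $\xi_k\in\Q^{m\times d}$ with
\begin{equation}\label{eq:partition}
|\nabla u-t\xi_k|\leq1-t\qquad\text{a.e.\ on }A_k.
\end{equation}
Choose $R\in\N$ with $(1-t)R\geq\|\nabla u\|_\infty+\max_k|\xi_k|+1$, and define the integrable random variables
\[
e_k=W(\cdot,\xi_k+h_{\xi_k}),\qquad b=C\sum_ke_k+\Lambda+M_R.
\]
Now take compact sets $K_k\subset A_k$ and pairwise disjoint open sets $U_k$ with $K_k\subset U_k\subset D$. Let $v_{k,\e}$ be given by Lemma~\ref{l.local} for $(\xi_k,K_k,U_k)$, and set
\[
u_\e=u+t\sum_kv_{k,\e}.
\]
Then $u_\e\in\A$ and $u_\e\to u$ in $L^1(D)^m$. We bound the energy density in two ways.

First, on $U_k$ we have by \eqref{eq:loc2}
\[
\nabla u_\e=t\lambda_\e P_\e(\xi_k+h_{\xi_k}^\e)+\zeta,\qquad|\zeta|=|\nabla u-t\lambda_\e P_\e\xi_k+tr_\e|\leq(1-t)R.
\]
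Hence \eqref{eq:above} with $s=t\lambda_\e$, together with the inequality in (A4), gives $W^\e(x,\nabla u_\e)\leq b^\e$. This bound also holds outside $\bigcup_kU_k$, where $\nabla u_\e=\nabla u$.

Second, on $K_{k,\e}=\{x\in K_k:\nabla v_{k,\e}=h_{\xi_k}^\e\}$ we have $\nabla u_\e=t(\xi_k+h_{\xi_k}^\e)+(\nabla u-t\xi_k)$. There \eqref{eq:above} and \eqref{eq:partition} give $W^\e(x,\nabla u_\e)\leq e_k^\e+(1-t)M_1^\e$.

Together, the two bounds yield
\[
F_\e(u_\e)\leq\sum_k\int_{A_k}e_k^\e\dx+(1-t)\int_DM_1^\e\dx+\int_{D\setminus\bigcup_kK_{k,\e}}b^\e\dx.
\]
By \eqref{eq:loc1} we have $|K_k\setminus K_{k,\e}|\to0$, and $b^\e$ is equi-integrable. So Lemma~\ref{l.ergodic} implies
\[
F''(u)\leq\sum_k|A_k|\,\Wh(\xi_k)+(1-t)|D|\,\E[M_1]+\Big|D\setminus\bigcup_kK_k\Big|\,\E[b].
\]
Since $b$ does not depend on the sets $K_k$, inner regularity of the Lebesgue measure removes the last term. Finally let $t\uparrow1$. By \eqref{eq:partition}, $\sum_k1_{A_k}\xi_k\to\nabla u$ in $L^\infty(D)$. As $\Wh$ is continuous, the first term tends to $\Fh(u)$, and the second tends to $0$.
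\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Combine Lemma~\ref{l.cell} with Propositions~\ref{p.liminf} and~\ref{p.limsup}.
\end{proof}

\begin{remark}
For $d=2$ the $\Gamma$-convergence holds under (A1)--(A3) alone; compare \cite{BC13,KRS} for this endpoint in related problems. Indeed, on an interval of length $2L>\rho$ we can replace \eqref{eq:ehrling} by
\[
\|w\|_{L^\infty}\leq\rho^{-1}\|w\|_{L^1}+\rho\kappa+\|(|w'|-\kappa)_+\|_{L^1},\qquad\kappa>0.
\]
Letting $n\to\infty$, $\rho\to0$ and $\kappa\to\infty$ in this order proves Lemma~\ref{l.collapse} with $p=1$ for equi-integrable gradients. In both applications of that lemma the gradients converge weakly in $L^1$. So the constructions for case (A5) apply with $p=1$.
\end{remark}

\subsection{Boundary conditions and external forces}

\begin{proof}[Proof of Theorem~\ref{t.dirichlet}]
Let $u\in g+W_0^{1,1}(D)^m$ have finite energy. If $q=d$, the H\"older and Sobolev inequalities give $|\int_Df_\e\cdot u\dx|\leq c(1+\|\nabla u\|_{L^1})$ with $c\in\N$ independent of $\e$ and $u$, and we apply \eqref{eq:below} with $r=2c$. In the second case of \eqref{eq:q}, $W^{1,p}(D)$ embeds compactly into $L^{q'}(D)$, where $\frac1q+\frac1{q'}=1$. The same bound then holds with $\|\nabla u\|_{L^p}$, and we apply (A5) and Young's inequality. In both cases there is $c'$ such that, along the sequence $\e\to0$,
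\begin{equation}\label{eq:coercive}
J_\e(u)\geq\tfrac12F_\e(u)-c'.
\end{equation}

Let $\limsup_{\e\to0}J_\e(u_\e)<+\infty$. By \eqref{eq:coercive}, \eqref{eq:below}, Poincar\'e's inequality and Lemma~\ref{l.compact}, a subsequence converges weakly in $W^{1,1}$ and strongly in $L^1$ to some $u\in g+W_0^{1,1}(D)^m$. Under (A5) it is bounded in $W^{1,p}$, so it converges weakly there too. For $v_\e=u_\e-u$, the Sobolev inequality and equi-integrability give
\[
\|v_\e-T_1v_\e\|_{L^{d/(d-1)}(D)}\leq c\int_{\{|v_\e|\geq1\}}|\nabla v_\e|\dx\to0.
\]
The maps $T_1v_\e$ are uniformly bounded and tend to $0$ in $L^1$. Hence $u_\e\to u$ in $L^{d/(d-1)}(D)^m$ (this fact is also in \cite[Theorem B.1]{RR}). This proves the compactness statements.

In both cases of \eqref{eq:q} we have obtained strong convergence in $L^{q'}$. Thus $\int_Df_\e\cdot u_\e\dx\to\int_Df_0\cdot u\dx$ whenever $u_\e\in g+W_0^{1,1}(D)^m$, $u_\e\to u$ in $L^1$ and $F_\e(u_\e)$ is bounded. In view of \eqref{eq:coercive}, the $\Gamma$-convergence follows from Propositions~\ref{p.liminf} and~\ref{p.limsup}.
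\end{proof}

\subsection{Differentiability and the Euler--Lagrange equations}
If $V$ is convex and differentiable, then for $s\in(0,1]$
\begin{equation}\label{eq:quotient}
V(X+Y)-V(X)\geq\frac{V(X+sY)-V(X)}s\ \downarrow\ \langle\partial V(X),Y\rangle\qquad\text{as }s\downarrow0.
\end{equation}
By monotone convergence, we may therefore take the right derivative at $s=0$ under the integral sign along any segment whose endpoints have finite energy. The derivative lies in $[-\infty,+\infty)$. If it is finite, its integrand is integrable.

\begin{proof}[Proof of Theorem~\ref{t.EL}]
Let $\eta$ be a subgradient of $\Wh$ at $\xi$ and put $X=\xi+h_\xi$. For $z\in\R^{m\times d}$ and $s\in(0,1)$ we have $X+s(z-X)\in\xi+s(z-\xi)+\V$. Hence
\[
s\langle\eta,z-\xi\rangle\leq\Wh(\xi+s(z-\xi))-\Wh(\xi)\leq G(X+s(z-X))-G(X).
\]
Since $G(z)<+\infty$, \eqref{eq:quotient} gives
\[
\langle\eta,z-\xi\rangle\leq\E[\langle\partial_\xi W(\cdot,X),z-X\rangle]\qquad\text{for all }z.
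\]
In particular all these integrands are integrable, and taking differences shows that $\partial_\xi W(\cdot,X)$ is integrable. Both sides are affine in $z$, so their slopes agree: $\eta=\E[\partial_\xi W(\cdot,\xi+h_\xi)]$. A finite convex function with a unique subgradient at every point is $C^1$.

(i) Fix $\e\geq0$. We have $J_\e(g)<+\infty$, and $F_\e$ is weakly lower semicontinuous by convexity and Fatou's lemma. The compactness argument for Theorem~\ref{t.dirichlet} applies to a minimizing sequence, with \eqref{eq:belowhom} in place of \eqref{eq:below} if $\e=0$. So a minimizer exists.

If $u$ is a minimizer, differentiating $J_\e(u+s\phi)$ at $s=0$ gives \eqref{eq:VI}. Conversely, assume \eqref{eq:VI}. By \eqref{eq:quotient} its integrands have integrable positive part, so they are integrable. Integrating \eqref{eq:quotient} then gives $J_\e(u)\leq J_\e(u+\phi)-\mathcal E_\e(u,\phi)\leq J_\e(u+\phi)$, so $u$ is a minimizer. For $\phi\in W_0^{1,\infty}(D)^m$ and $\lambda\in\R$, the map $g-u+\lambda\phi$ is admissible in \eqref{eq:VI}. Thus $\mathcal E_\e(u,g-u)+\lambda\mathcal E_\e(u,\phi)\geq0$ for all $\lambda$, which forces $\mathcal E_\e(u,\phi)=0$.

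(ii) The maps $u\pm(1-\frac1s)\delta\phi=\frac1s(su)+(1-\frac1s)(\pm\delta\phi)$ have finite energy by convexity. Apply \eqref{eq:VI} with both signs.

(iii) For $\xi\neq\xi'$ the fields $\xi+h_\xi$ and $\xi'+h_{\xi'}$ have different expectations, so they differ with positive probability. Testing \eqref{eq:cell} with their average shows that $\Wh$ is strictly convex. Hence minimizers are unique for all $\e\geq0$. Since $J_\e(u_\e)\leq J_\e(g)$ and $J_\e(g)$ is bounded as $\e\to0$, their convergence follows from Theorem~\ref{t.dirichlet}.
\end{proof}

\appendix
\section{Approximation in energy by Lipschitz maps}

Versions of the next lemma appear in \cite[Chapter X]{ET}, \cite[Lemma C.1]{RS}, \cite{KRS} and \cite{APS}. We follow the common scheme of gluing local regularizations, with the partition of unity supplied by Lemma~\ref{l.collapse}. Of $\Wh$ we use only the properties proved in Lemma~\ref{l.cell}.

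\begin{lemma}\label{l.approx}
Let $\A=W^{1,1}(D)^m$ or $\A=g+W_0^{1,1}(D)^m$, and let $u\in\A$ satisfy $\Fh(u)<+\infty$. Then there are Lipschitz maps $u_n\in\A$ with $u_n\to u$ in $L^1(D)^m$ and $\limsup_n\Fh(u_n)\leq\Fh(u)$.
\end{lemma}

\begin{proof}
We call the two choices of $\A$ the free and the Dirichlet problem. For the free problem we put $g=0$.

\smallskip
{\bf Step 1.} Extension. In case (A4) we may assume that $u$ is bounded. Indeed, $T_su\in\A$ for $s\geq\|g\|_\infty$, and $\Wh(\nabla T_su)\leq C_0(\Wh(\nabla u)+1)$. By \eqref{eq:trunc} and dominated convergence, $T_su\to u$ in $L^1$ and $\Fh(T_su)\to\Fh(u)$ as $s\to\infty$.

Extend $v=u-g$ to $\R^d$, by zero for the Dirichlet problem and by a Sobolev extension for the free problem. In case (A4) we obtain $v\in W^{1,1}\cap L^\infty$, after truncating the extension if necessary. In case (A5) we have $\nabla u\in L^p(D)$ and obtain $v\in W^{1,1}\cap W^{1,p}$. Set $u=g+v$ on $\R^d$. Let $e=\Wh(\nabla u)$ for the Dirichlet problem and $e=1_D\Wh(\nabla u)$ for the free problem. In both cases $e\in L^1_{\rm loc}(\R^d)$.

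\smallskip
{\bf Step 2.} Local averages. There are finitely many bounded open sets $U_i$ covering $\overline D$ and vectors $\nu_i$ such that, for small $\delta>0$,
\[
B_\delta(x+\delta\nu_i)\subset D\quad\text{if }x\in U_i\cap D,\qquad B_\delta(x-\delta\nu_i)\cap D=\emptyset\quad\text{if }x\in U_i\setminus D.
\]
For $U_i\subset\subset D$ take $\nu_i=0$. If $U_i$ is compactly contained in a chart in which $D=\{x_d<\psi(x')\}$, take $\nu_i=(0,\dots,0,-2-{\rm Lip}\,\psi)$ in the coordinates of that chart.

Let $S_{i,\delta}a(x)$ be the average of $a$ over $B_\delta(x+\delta\nu_i)$ for the free problem, and over $B_\delta(x-\delta\nu_i)$ for the Dirichlet problem. These convolution operators commute with $\nabla$ and do not increase Lebesgue norms on $\R^d$. For $a\in L^1_{\rm loc}$ we have $S_{i,\delta}a\to a$ in $L^1(Q)$ as $\delta\to0$. The maps $S_{i,\delta}v$ are Lipschitz, and for the Dirichlet problem they vanish on $U_i\setminus D$. For both problems Jensen's inequality gives
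\begin{equation}\label{eq:jensen}
\Wh(S_{i,\delta}\nabla u)\leq S_{i,\delta}e\qquad\text{on }U_i\cap D.
\end{equation}

\smallskip
{\bf Step 3.} Gluing. Choose $\varphi_i\in C_c^\infty(U_i;[0,1])$ with $\sum_i\varphi_i=1$ near $\overline D$, and let $\delta\to0$ along a sequence. In case (A4) put $\varphi_{i,\delta}=\varphi_i$. In case (A5) put $\varphi_{i,\delta}=\varphi_i\circ\Theta_\delta$, where Lemma~\ref{l.collapse} is applied to the vector $w_\delta=(S_{i,\delta}v-v)_i$. For small $\delta$, the $\varphi_{i,\delta}$ form a Lipschitz partition of unity on $D$ with supports in $U_i$. In both cases
\[
r_\delta=\sum_i(S_{i,\delta}v-v)\otimes\nabla\varphi_{i,\delta}
\]
is bounded in $L^\infty(D)$ and tends to $0$ in $L^1(D)$.

Fix $t\in(0,1)$. The maps $u_\delta=g+t\sum_i\varphi_{i,\delta}S_{i,\delta}v$ are Lipschitz, belong to $\A$, and converge to $g+tv$ in $L^1(D)^m$. Since $\sum_i\nabla\varphi_{i,\delta}=0$ on $D$, we have there
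\[
\nabla u_\delta=t\sum_i\varphi_{i,\delta}S_{i,\delta}\nabla u+(1-t)z_\delta,
\]
where
\[
z_\delta=\nabla g+\frac t{1-t}\Big(r_\delta+\sum_i\varphi_{i,\delta}(\nabla g-S_{i,\delta}\nabla g)\Big).
\]
The fields $z_\delta$ are bounded in $L^\infty(D)$ and converge to $\nabla g$ in $L^1(D)$. By convexity and \eqref{eq:jensen},
\begin{align*}
\Fh(u_\delta)&\leq\int_De\dx+\sum_i\|S_{i,\delta}e-e\|_{L^1(D)}+(1-t)\int_D\Wh(z_\delta)\dx\\
&\longrightarrow\Fh(u)+(1-t)\Fh(g).
\end{align*}
Letting $t\uparrow1$ and choosing a diagonal sequence completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} D.~Aruta, F.~Prinari and F.~Solombrino, \emph{Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth}, arXiv:2603.29465 (2026).

\bibitem{BS} P.~Bella and M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477.

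\bibitem{BC13} M.~Briane and J.~Casado-D\'iaz, \emph{Homogenization of convex functionals which are weakly coercive and not equi-bounded from above}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 547--571.

\bibitem{BC16} M.~Briane and J.~Casado-D\'iaz, \emph{A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian}, J. Differential Equations 260 (2016), 5678--5725.

\bibitem{DMM} G.~Dal Maso and L.~Modica, \emph{Nonlinear stochastic homogenization and ergodic theory}, J. Reine Angew. Math. 368 (1986), 28--42.

\bibitem{DeMa} M.~Degiovanni and M.~Marzocchi, \emph{On the Euler--Lagrange equation for functionals of the calculus of variations without upper growth conditions}, SIAM J. Control Optim. 48 (2009), 2857--2870.

\bibitem{DG} M.~Duerinckx and A.~Gloria, \emph{Stochastic homogenization of nonconvex unbounded integral functionals with convex growth}, Arch. Ration. Mech. Anal. 221 (2016), 1511--1584.

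\bibitem{ET} I.~Ekeland and R.~Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, Amsterdam, 1976.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{KK} L.~Koch and J.~Kristensen, \emph{On the validity of the Euler--Lagrange system without growth assumptions}, arXiv:2203.00333 (2022).

\bibitem{KRS} L.~Koch, M.~Ruf and M.~Sch\"affner, \emph{On the Lavrentiev gap for convex, vectorial integral functionals}, arXiv:2305.19934 (2023).

\bibitem{Mu} S.~M\"uller, \emph{Homogenization of nonconvex integral functionals and cellular elastic materials}, Arch. Rational Mech. Anal. 99 (1987), 189--212.

\bibitem{RR} M.~Ruf and T.~Ruf, \emph{Stochastic homogenization of degenerate integral functionals and their Euler--Lagrange equations}, J. \'Ec. polytech. Math. 10 (2023), 253--303.

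\bibitem{RS} M.~Ruf and M.~Sch\"affner, \emph{New homogenization results for convex integral functionals and their Euler--Lagrange equations}, Calc. Var. Partial Differential Equations 63 (2024), art.~32. Statement numbers refer to the March 2023 preprint, arXiv:2303.15337.

\bibitem{Zh} V.~V.~Zhikov, \emph{Averaging of functionals of the calculus of variations and elasticity theory}, Math. USSR-Izv. 29 (1987), 33--66.

\end{thebibliography}

\end{document}
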